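\documentclass{amsart}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSiL}{\mathrm{P}\Sigma\mathrm{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On the Galois groups of fake subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a number field is a fake subfield of some other number field if and only if its Galois group has a subgroup which fixes no root, although each of its elements fixes one. A split extension of the Galois group by an abelian group always suffices to produce the second field. This answers two questions of K\"onig. We also determine the $2$-transitive Galois groups of fake subfields.
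\end{abstract}

\maketitle

\section{Introduction and Notation}

Throughout, $k$ is a number field, and $K$, $L$, $F$, $M$ are finite extensions of $k$ in a fixed algebraic closure $\bar k$. For a place $v$ of $k$, put $K_v=K\otimes_k k_v$. We say that $K$ is \emph{locally contained in $L$ at $v$} if there is a homomorphism of $k_v$-algebras $K_v\to L_v$ which makes $L_v$ a free $K_v$-module. Suppose that $v$ is finite and unramified in both fields, with residue degrees $a_1,\dots,a_s$ in $K$. The condition then says that the residue degrees of $v$ in $L$ can be divided into $s$ families, where the $i$th family consists of multiples of $a_i$ and has sum $a_i[L:k]/[K:k]$. These are the splitting types that one would see if $K$ were a subfield of $L$. The field $K$ is a \emph{fake subfield} of $L$ if it is locally contained in $L$ at all but finitely many places, but there is no $k$-embedding $K\to L$.

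Fake subfields were studied, for $k=\Q$, by K\"onig \cite{Konig}. The first examples are non-isomorphic arithmetically equivalent fields. By Gassmann's criterion (see \cite{Perlis}), the Galois group of a field decides whether it has such a partner. The situation for fake subfields is less clear, because $L$ need not lie in the Galois closure of $K$, and to find $L$ one may have to solve an embedding problem. In \cite[Section~8]{Konig}, K\"onig asks the following two questions.
\begin{itemize}
\item[(A)] Does the Galois group of $K$ alone decide whether $K$ is a fake subfield of some number field?
\item[(B)] Can it happen that all the group extensions leading to such a field are non-split?
\end{itemize}
The purpose of this paper is to answer both.

Let $\Omega_K$ be the set of $k$-embeddings $K\to\bar k$. By the \emph{Galois group of $K$} we mean the Galois group of the Galois closure of $K/k$, regarded as a permutation group on $\Omega_K$. We call a subgroup $U$ of a permutation group a \emph{fake stabilizer} if every element of $U$ fixes a point, but no point is fixed by all of $U$. Our main result is the following.

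\begin{theorem}\label{th1}
Let $M$ be the Galois closure of $K/k$ and let $G$ be the Galois group of $K$. The following are equivalent.
\begin{itemize}
\item[(i)] $K$ is a fake subfield of some finite extension of $k$.
\item[(ii)] $G$ contains a fake stabilizer.
\item[(iii)] $K$ is a fake subfield of a field $L$ whose Galois closure over $k$ contains $M$ and has as its Galois group a split extension of $G$ by an abelian normal subgroup.
\item[(iv)] There is a field $L$ such that $K$ has no $k$-embedding in $L$, but is locally contained in $L$ at every place of $k$, including the ramified and the archimedean places.
\end{itemize}
\end{theorem}

Condition (ii) involves only the permutation group $G$, and (iii) involves only split extensions. Hence we obtain the answers to K\"onig's questions.

\begin{corollary}\label{cor1}
The answer to {\rm (A)} is yes and the answer to {\rm (B)} is no, over every number field $k$.
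\end{corollary}

Theorem \ref{th1} reduces the recognition of fake subfields to a problem in finite group theory. We solve that problem for all $2$-transitive groups.

\begin{theorem}\label{th2}
A finite $2$-transitive group $G$ contains no fake stabilizer if and only if one of the following holds.
\begin{itemize}
\item[(i)] $G$ is affine of degree $p^d$, and a point stabilizer has cyclic (possibly trivial) Sylow $p$-subgroups.
\item[(ii)] $G=\AGL_3(2)$, of degree $8$.
\item[(iii)] $\PSL_2(q)\leq G\leq\PSiL_2(q)$, of degree $q+1$, where $q\geq 7$ and $q\equiv 3\pmod 4$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor2}
If the Galois group of $K$ is $2$-transitive, then $K$ is a fake subfield of some number field unless this group is listed in Theorem \ref{th2}. An extension of $k$ of prime degree is a fake subfield if and only if its Galois group is nonsolvable.
\end{corollary}

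The closest earlier work is \cite{Konig}, which treats various families of Galois groups; we claim no novelty for the cases of Corollary \ref{cor2} covered there. The implication (i)$\Rightarrow$(ii) of Theorem \ref{th1} is a routine use of Chebotarev's theorem, of the kind made for polynomials with roots modulo every prime (see \cite{BB}, and \cite{EH} for the corresponding permutation groups). Enlarging a Galois group by an abelian normal subgroup is also a familiar device in the theory of Kronecker equivalence \cite{Jehne}. The new point is Lemma \ref{fibres}: after one explicit enlargement, the mere existence of local fixed points implies all the numerical conditions required for local containment.

Section \ref{reduction} contains the arithmetic part of the argument, which does not use the classification of finite simple groups. The $2$-transitive groups are examined in Sections \ref{affine}--\ref{sporadic}. The results above are deduced in the final section.

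\medskip
\noindent{\bf Notation.} Groups act on the left. If $D$ acts on a set $\Delta$, then $D_\delta$ is the stabilizer of $\delta\in\Delta$, and a \emph{$D$-map} is a $D$-equivariant map. We write $F_w$ for the completion of $F$ at a place $w$ of $F$. The group $\PSiL_2(q)$ is generated by $\PSL_2(q)$ and the field automorphisms. Names of simple groups and of their conjugacy classes are as in \cite{atlas}.

\section{Reduction to permutation groups}\label{reduction}

Finite \'etale $k_v$-algebras are anti-equivalent to finite sets with a continuous action of the absolute Galois group of $k_v$, and ranks correspond to sizes of fibres. This gives the following translation.

\begin{lemma}\label{dictionary}
Let $\Gamma$ be the group of a finite Galois extension of $k$ containing $K$ and $L$, and let $D\leq\Gamma$ be a decomposition group above $v$. Then $K$ is locally contained in $L$ at $v$ if and only if there is a $D$-map $\Omega_L\to\Omega_K$ whose fibres all have the same size.
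\end{lemma}

\begin{lemma}\label{necessary}
If $K$ is a fake subfield of $L$, then the Galois group of $K$ contains a fake stabilizer.
\end{lemma}

\begin{proof}
Take $\Gamma$ as in Lemma \ref{dictionary}, and let $\delta\in\Omega_L$ be the inclusion. A point of $\Omega_K$ fixed by $\Gamma_\delta$ would be a $k$-embedding of $K$ in $L$, so there is none. Let $\gamma\in\Gamma_\delta$. By Chebotarev's theorem, $\la\gamma\ra$ is a decomposition group above infinitely many places. Hence there is a $\la\gamma\ra$-map $\Omega_L\to\Omega_K$, and $\gamma$ fixes the image of $\delta$. Thus $\Gamma_\delta$ induces a fake stabilizer on $\Omega_K$.
\end{proof}

We now consider the following set up. Let $G$ be a group of order $m\geq 2$ which acts transitively, not necessarily faithfully, on a set $\Omega$ of size $n$. Let $U\leq G$, let $c$ be a positive integer, and put $r=c+1$. Define
\begin{equation}\label{setup}
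A=\big((\Z/m\Z)[G]\big)^r,\qquad \Gamma=A\rtimes G,\qquad \Delta=\Gamma/U.
\end{equation}
Here $G$ acts on its group ring by left multiplication, and $U$ is regarded as a subgroup of the complement $G$. The group $\Gamma$ acts on $\Omega$ through $G$.

\begin{lemma}\label{fibres}
With this set up, $\Gamma$ is faithful on $\Delta$. Suppose that $D\leq\Gamma$ has order dividing $m^c$, and that $D_\delta$ fixes a point of $\Omega$ for every $\delta\in\Delta$. Then there is a $D$-map $\Delta\to\Omega$ whose fibres all have the same size.
\end{lemma}

\begin{proof}
Since $A\unlhd\Gamma$ and $A\cap U=1$, the group $A$ is semiregular on $\Delta$. Let $\gamma\in\Gamma\setminus A$, and let $g\in G$ be its image, of order $o(g)\geq2$. In each $A$-orbit, $\gamma$ fixes either no point or exactly $|C_A(g)|$ points. Moreover,
\[
|C_A(g)|=m^{rm/o(g)}\leq m^{r(m-1)}=|A|/m^r.
\]
Hence every nontrivial element of $\Gamma$ fixes at most $|\Delta|/m^r$ points of $\Delta$. In particular, the action is faithful. As $|D|\leq m^{r-1}$ and $n\mid m$, it also follows that
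\begin{equation}\label{few}
|\{\delta\in\Delta: D_\delta\neq1\}|\leq \frac{|D|\,|\Delta|}{m^r}\leq\frac{|\Delta|}{n}.
\end{equation}

For a conjugacy class $\mathcal C$ of nontrivial subgroups of $D$, let $\Delta_{\mathcal C}$ be the set of $\delta\in\Delta$ with $D_\delta\in\mathcal C$. The subgroup $Z=C_A(G)$ has order $m^r$ and is central in $\Gamma$. It therefore preserves $\Delta_{\mathcal C}$, and acts on it semiregularly. Consequently $|D|$ divides $|\Delta_{\mathcal C}|$. If $\Delta_{\mathcal C}$ is nonempty, then by hypothesis a member of $\mathcal C$ fixes a point of some $D$-orbit $O_{\mathcal C}\subseteq\Omega$. Choose such an orbit, together with a $D$-map $\Delta_{\mathcal C}\to O_{\mathcal C}$. This defines our map on all the non-regular $D$-orbits in $\Delta$.

For a $D$-orbit $O\subseteq\Omega$, let $b_O$ be the number of points sent to $O$ so far, and put $t_O=|O|\,|\Delta|/n$. We have seen that $|D|$ divides $b_O$. It also divides $t_O$, since $m^r$ divides $|\Delta|$ and $n$ divides $m$. Furthermore $b_O\leq t_O$, by \eqref{few}. Thus the numbers
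\[
(t_O-b_O)/|D|
\]
are nonnegative integers. Since $\sum_O t_O=|\Delta|$, their sum is the number of regular $D$-orbits in $\Delta$. A regular orbit has a $D$-map onto any $D$-orbit, so we may send $(t_O-b_O)/|D|$ of them to $O$, for each $O$.

We obtain a $D$-map $\Delta\to\Omega$ under which the preimage of $O$ has size $t_O$. By equivariance, every fibre over $O$ has size $t_O/|O|=|\Delta|/n$.
\end{proof}

To realize the group $\Gamma$ we use a classical theorem of Scholz and Ikeda.

\begin{lemma}[{see \cite[Proposition~16.4.5]{FJ}}]\label{scholz}
Let $M/k$ be Galois with group $G$, and let $A$ be a finite $G$-module. There is a Galois extension $\widetilde M/k$ containing $M$, and an isomorphism $\Gal(\widetilde M/k)\cong A\rtimes G$ under which restriction to $M$ is the projection onto $G$.
\end{lemma}

\begin{proposition}\label{inflation}
Let $M\neq k$ be a finite Galois extension of $k$ containing $K$ and $F$. There is a finite extension $L/F$ with the following properties.
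\begin{itemize}
\item[(i)] $L\cap M=F$.
\item[(ii)] The Galois closure of $L/k$ contains $M$, and its group is a split extension of $\Gal(M/k)$ by an abelian normal subgroup.
\item[(iii)] If $v$ is a place of $k$ such that $K$ has a $k$-embedding in $F_w$ for every place $w$ of $F$ above $v$, then $K$ is locally contained in $L$ at $v$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $G=\Gal(M/k)$, $m=|G|$, $U=\Gal(M/F)$, $\Omega=\Omega_K$ and $c=[M:\Q]+3$. Form $A$, $\Gamma$ and $\Delta$ as in \eqref{setup}, and choose $\widetilde M$ by Lemma \ref{scholz}. Let $L$ be the subfield of $\widetilde M$ fixed by $U\leq\Gamma$, so that $\Omega_L\cong\Delta$ as $\Gamma$-sets. The field $L\cap M$ is the fixed field of $AU$, which is $F$. As $\Gamma$ is faithful on $\Delta$, the Galois closure of $L/k$ is $\widetilde M$. This proves (i) and (ii).

Let $v$ be as in (iii), and let $D\leq\Gamma$ be a decomposition group above $v$. We verify the two hypotheses of Lemma \ref{fibres}.

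The group $D\cap A$ is the Galois group of an abelian extension, of exponent dividing $m$, of a completion $E$ of $M$. If $E$ is archimedean, this group is cyclic. Otherwise it is a quotient of $E^\times/(E^\times)^m$, by local class field theory. Here $E^\times\cong\Z\times\mu\times\Z_p^e$, where $p$ is the residue characteristic, $\mu$ is finite cyclic and $e\leq[M:\Q]$. In both cases $|D\cap A|$ divides $m^{[M:\Q]+2}$. Hence $|D|$ divides $m^c$.

Next, let $\delta\in\Delta$. The image of $D_\delta$ in $G$ is conjugate to a subgroup of $U\cap D'$, for some decomposition group $D'\leq G$ above $v$. Now $U\cap D'$ is a decomposition group of $M/F$ above some place $w\mid v$. Since $K$ embeds in $F_w$, this group fixes a point of $\Omega_K$. Therefore so does $D_\delta$.

Part (iii) now follows from Lemmas \ref{fibres} and \ref{dictionary}.
\end{proof}

The last lemma of this section is a standard approximation argument. It will be used for the ramified places.

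\begin{lemma}\label{approx}
Let $M/F$ be Galois and let $T$ be a finite set of places of $F$. There is a finite extension $F'/F$ with $F'\cap M=F$, such that $M$ has an $F$-embedding in the completion of $F'$ at every place above $T$.
\end{lemma}

\begin{proof}
Let $t=[M:F]$. For $w\in T$, choose a monic separable polynomial $g_w\in F_w[X]$ of degree $t$ with $F_w[X]/(g_w)\cong M\otimes_F F_w$. Choose also a finite place $w_0\notin T$ which splits completely in $M$, and a monic irreducible polynomial $g_{w_0}\in F_{w_0}[X]$ of degree $t$. By weak approximation and Krasner's lemma (or continuity of roots, at archimedean places), there is a monic $g\in F[X]$ of degree $t$ with
\[
F_w[X]/(g)\cong F_w[X]/(g_w)\quad\text{for all }w\in T\cup\{w_0\}.
\]
Since $M$ embeds in $F_{w_0}$ over $F$, the polynomial $g$ is irreducible over $M$. Let $F'$ be generated over $F$ by a root of $g$. Then $F'\cap M=F$, and the completions of $F'$ above $T$ are isomorphic to completions of $M$.
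\end{proof}

\begin{remark}
The passage beyond the Galois closure cannot be avoided. Let $K$ have degree $6$ and Galois group $A_4$. The elements of order $3$ fix no point, so the only fake stabilizer is the Klein four-group. Its fixed field has degree $3$, and $K$ cannot be locally contained in a cubic field. Thus $K$ is a fake subfield of no field inside its Galois closure, although Theorem \ref{th1} shows that it is a fake subfield of some field.
\end{remark}

\section{Affine groups}\label{affine}

In this section $G=V\rtimes H$ acts on $V=\F_p^d$, where $H\leq\GL_d(p)$. In this setting fake stabilizers correspond to nonzero classes in the local cohomology groups of Dvornicich and Zannier \cite{DZ}. We need only the following two elementary facts.

\begin{lemma}\label{sylow}
Let $U\leq G$ be a fake stabilizer. Then $U\cap V=1$, and a Sylow $p$-subgroup of $U$ is also a fake stabilizer. In particular, $G$ has no fake stabilizer if $H$ has cyclic Sylow $p$-subgroups.
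\end{lemma}

\begin{proof}
A nontrivial translation fixes no point, so $U\cap V=1$ and $U$ embeds in $H$. If a Sylow $p$-subgroup $P$ of $U$ fixed a point $x$, then $U$ would fix $|U:P|^{-1}\sum_{uP\in U/P}u(x)$. Hence $P$ is a fake stabilizer. Finally, a fake stabilizer is never cyclic.
\end{proof}

\begin{lemma}\label{cocycle}
Let $Q\leq H$ and let $\varphi:Q\to C_V(Q)$ be a homomorphism with $\varphi(u)\in(u-1)V$ for all $u\in Q$. Suppose that no $x\in V$ satisfies $\varphi(u)=(u-1)x$ for all $u\in Q$. Then $G$ contains a fake stabilizer.
\end{lemma}

\begin{proof}
The maps $x\mapsto ux-\varphi(u)$, for $u\in Q$, form a subgroup of $G$. Such a map fixes $x$ exactly when $(u-1)x=\varphi(u)$.
\end{proof}

We recall Hering's theorem (see \cite[Appendix~1]{Liebeck}). If $G$ is $2$-transitive, then one of the following holds.
\begin{itemize}
\item[(a)] $H\leq\Gamma\mathrm{L}_1(p^d)$, or $d=2$.
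\item[(b)] $p^d=3^4$ and $H$ has a normal subgroup $2^{1+4}$ or $\SL_2(5)$; or $p^d=3^6$ and $H=\SL_2(13)$. In these cases $9\nmid|H|$.
\item[(c)] $d\geq3$, and $H$ has a normal subgroup $\SL_a(q)$ with $a\geq 2$, or $\Sp_{2a}(q)$ with $a\geq2$, or $G_2(q)'$ with $q$ even. Here $V$ is the natural module, of order $q^a$, $q^{2a}$ or $q^6$ respectively.
\item[(d)] $p^d=2^4$ and $H\cong A_6$ or $A_7$.
\end{itemize}

\begin{proposition}\label{propaffine}
Theorem \ref{th2} holds for affine groups.
\end{proposition}

\begin{proof}
In cases (a) and (b) the Sylow $p$-subgroups of $H$ are cyclic. By Lemma \ref{sylow}, it suffices to show that in cases (c) and (d) there is a fake stabilizer, except when $H=\SL_3(2)$, and that there is none in this exceptional case.

{\bf Case 1.} \emph{Case {\rm (c)} holds with $q>p$.} Here $H$ contains a root subgroup $Q=\{1+cN:c\in\F_q\}$, where $N\neq0$ is $\F_q$-linear and $N^2=0$. For $G_2(q)$, take a root subgroup of the subgroup $\SL_3(q)$, which acts on $V$ as the sum of its natural module and the dual. Choose $0\neq w\in NV$ and an additive map $\psi:\F_q\to\F_q$ which is not $\F_q$-linear. Put $\varphi(1+cN)=\psi(c)w$. This vector lies in $C_V(Q)$ and in $cNV$. On the other hand, $c\mapsto cNx$ is $\F_q$-linear for each $x\in V$. Hence Lemma \ref{cocycle} applies.

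{\bf Case 2.} \emph{$H$ contains $\SL_a(p)$ with $a\geq4$ or $\Sp_{2a}(p)$ with $a\geq2$, or case {\rm (d)} holds.} In case (d), $H$ contains a conjugate of $\Sp_4(2)'$, since all subgroups $A_6$ of $\GL_4(2)\cong A_8$ are conjugate. So in each instance $H$ contains $\SL_2(p^2)$, acting naturally on a $4$-dimensional subspace $W$ and trivially on a complement. Construct $\varphi$ as in Case 1, with values in $W$. Projection onto $W$ shows that it satisfies Lemma \ref{cocycle} on $V$ as well.

{\bf Case 3.} \emph{$H$ contains $\SL_3(p)$, where $d=3$ and $p$ is odd.} Let $N$ be nilpotent with $N^2\neq0$, and put
\[
Q=\{1+aN+bN^2:a,b\in\F_p\},\qquad W=N^2V=\ker N.
\]
The group $Q$ is elementary abelian, it centralizes $W$, and $W\leq(u-1)V$ for every $1\neq u\in Q$. Choose a homomorphism $\varphi:Q\to W$ with $\varphi(1+N^2)\neq0$. If $\varphi(u)=(u-1)x$ for all $u$, then $Nx\in W$, and so $\varphi(1+N^2)=N^2x=0$, a contradiction. Again Lemma \ref{cocycle} applies.

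{\bf Case 4.} \emph{$H$ contains $G_2(2)'\cong\PSU_3(3)$, where $p^d=2^6$.} This group has a quaternion subgroup $Q$ of order $8$. By \cite{atlas}, its real elements of order $4$ form the single class $4C$. Hence each $u\in Q$ of order $4$ is conjugate to an element of the subgroup $\SL_3(2)$, and has two Jordan blocks of size $3$ on $V$. Let $z$ be the involution of $Q$ and put $W=(z-1)V$. For each such $u$,
\[
W=(u-1)^2V=\ker(u-1),\qquad \dim W=2,\qquad \dim\ker(u-1)^2=4.
\]
Thus $Q$ centralizes $W$. There are $16$ homomorphisms $\varphi:Q\to W$. They all vanish on $z$, and so they all satisfy $\varphi(u)\in(u-1)V$ for every $u\in Q$. Fix $u_0\in Q$ of order $4$. If a map $u\mapsto(u-1)x$ takes values in $W$, then $x\in\ker(u_0-1)^2$, and the map depends only on $x+W$. So at most $4$ of the $16$ homomorphisms have this form, and Lemma \ref{cocycle} applies.

{\bf Case 5.} \emph{$G=\AGL_3(2)$.} Suppose that $U$ is a fake stabilizer. By Lemma \ref{sylow} we may assume that $U$ is a noncyclic $2$-group which embeds in $\GL_3(2)$. Thus $U$ is a four-group or is dihedral of order $8$. Every element of $U$ has a fixed point, so it fixes as many points as its linear part. This number is $4$ for an involution and $2$ for an element of order $4$. If $|U|=4$, then $U$ has $(8+3\cdot4)/4=5$ orbits on the $8$ points, and therefore fixes one of them. If $|U|=8$, then $U$ has $(8+5\cdot4+2\cdot2)/8=4$ orbits, which must all have length $2$. But then $U$ is abelian. Both conclusions are contradictions.
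\end{proof}

\section{Finite simple groups of Lie type}\label{Lie}

A $2$-transitive group which is not affine is almost simple. By the classification of these groups (see \cite[Table~7.4]{Cameron}), its socle $S$ and its degree appear in Table \ref{tab}. A fake stabilizer in $S$ is also one in $G$, so we shall mostly work in $S$.

\begin{table}[ht]
\caption{Socles of almost simple $2$-transitive groups}\label{tab}
\begin{tabular}{ll|ll}
\hline
$S$ & degree & $S$ & degree\\ \hline
$\PSL_d(q)$, $(d,q)\neq(2,2),(2,3)$ & $(q^d-1)/(q-1)$ & $A_n$, $n\geq5$ & $n$\\
$\PSU_3(q)$, $q\geq3$ & $q^3+1$ & $A_7$ & $15$\\
${}^2B_2(q)$, $q\geq8$ & $q^2+1$ & $M_{11}$ & $11$, $12$\\
${}^2G_2(q)$, $q\geq27$ & $q^3+1$ & $M_{12}$ & $12$\\
$\Sp_{2d}(2)$, $d\geq3$ & $2^{d-1}(2^d\pm1)$ & $M_{22}$, $M_{23}$, $M_{24}$ & $22$, $23$, $24$\\
$\PSL_2(8)$ & $28$ & $HS$ & $176$\\
$\PSL_2(11)$ & $11$ & $Co_3$ & $276$\\ \hline
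\end{tabular}
\end{table}

Two constructions cover many of the cases. The second is the usual source of arithmetically equivalent fields.

\begin{lemma}\label{dihedral}
Let $c$ be a permutation of odd order with exactly two fixed points. Let $t$ be an involution which inverts $c$, interchanges these two points, and has a fixed point. Then $\la c,t\ra$ is a fake stabilizer.
\end{lemma}

\begin{proof}
Each element of $\la c,t\ra$ is a power of $c$ or a conjugate of $t$. The generators have no common fixed point.
\end{proof}

\begin{lemma}\label{design}
Let $S$ be a group of automorphisms of a symmetric $2$-design, $2$-transitive on points, and suppose that a block and its complement each have at least two points. Then a block stabilizer is a fake stabilizer on points.
\end{lemma}

\begin{proof}
The incidence matrix is invertible, so points and blocks afford the same permutation character $\pi$. Hence an element fixing a block fixes a point. The stabilizer of a block has $(\pi,\pi)=2$ orbits on points, and these must be the block and its complement.
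\end{proof}

The exceptional family in Theorem \ref{th2}(iii) comes from the projective line.

\begin{lemma}\label{line}
Let $\PSL_2(q)\leq G\leq\mathrm{P}\Gamma\mathrm{L}_2(q)$ act on $\F_q\cup\{\infty\}$, where $q\geq4$. Then $G$ has no fake stabilizer if and only if $q\equiv3\pmod4$ and $G\leq\PSiL_2(q)$.
\end{lemma}

\begin{proof}
Let $a$ generate $\F_q^\times$. If $q$ is even, apply Lemma \ref{dihedral} to $c:x\mapsto ax$ and $t:x\mapsto1/x$. If $q\equiv1\pmod4$, then the maps $x\mapsto-x$, $x\mapsto1/x$ and $x\mapsto-1/x$ are the involutions of a four-group in $\PSL_2(q)$. Their fixed sets $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm\sqrt{-1}\}$ are disjoint, so this four-group is a fake stabilizer.

Now let $q=p^f\equiv3\pmod4$, so that $f$ is odd. If $G\nleq\PSiL_2(q)$, then $\PGL_2(q)\leq G$, and Lemma \ref{dihedral} applies to $c:x\mapsto a^2x$ and $t:x\mapsto1/x$.

Assume finally that $G\leq\PSiL_2(q)$, and let $U\leq G$ be a subgroup in which every element fixes a point. The point stabilizers in $G$ have odd order, so $U$ has odd order and is solvable. If $U\cap\PSL_2(q)=1$, then $U$ is cyclic and fixes a point. Otherwise $U$ has an abelian normal subgroup $B\neq1$ contained in $\PSL_2(q)$. A nontrivial element of $B$ fixes one or two points. The group $B$ permutes these points, and fixes them because $|B|$ is odd. So $B$ has one or two fixed points. These are in turn permuted by $U$, and hence fixed by $U$.
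\end{proof}

\begin{proposition}\label{propLie}
Theorem \ref{th2} holds when the socle and the degree are in the left half of Table \ref{tab}.
\end{proposition}

\begin{proof}
In view of Lemma \ref{line}, we have to find a fake stabilizer in $S$ in each of the following cases.

(1) \emph{$S=\PSL_d(q)$ with $d\geq3$, or $S=\PSL_2(11)$ of degree $11$.} Apply Lemma \ref{design} to the design of points and hyperplanes, or to the $2$-$(11,5,2)$ design (see \cite{Kantor}).

(2) \emph{$S=\PSU_3(q)$, acting on isotropic points.} Suppose that $q$ is odd. Take the four-group of matrices of determinant $1$ which are diagonal, with entries $\pm1$, in an orthonormal basis. Each of its involutions is scalar on a nondegenerate $2$-space, and so fixes an isotropic point. The only common eigenvectors are the multiples of the basis vectors, which are not isotropic.

Suppose that $q$ is even. Choose a basis $e,u,f$, where $e,f$ is a hyperbolic pair perpendicular to $u$. Let $c=\mathrm{diag}(a,1,a^{-1})$, where $a$ generates $\F_q^\times$. Its eigenvalues are distinct, so its only isotropic fixed points are $\la e\ra$ and $\la f\ra$. Let $t$ interchange $e$ and $f$ and fix $u$. The degree is odd, so $t$ fixes a point, and Lemma \ref{dihedral} applies.

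(3) \emph{$S={}^2B_2(q)$.} No nontrivial element fixes three points. The setwise stabilizer of two points is dihedral of order $2(q-1)$, and its involutions interchange the two points. As $q-1$ and the degree are odd, Lemma \ref{dihedral} applies.

(4) \emph{$S={}^2G_2(q)$, or $S=\PSL_2(8)$ of degree $28$.} The group $S$ has one class of involutions and contains a four-group. A point stabilizer in $S$ has order $q^3(q-1)$ or $18$, which is twice an odd number. So every four-group is a fake stabilizer.

(5) \emph{$S=\Sp_{2d}(2)$.} The points are the quadratic forms $Q$ of a given type which polarize to the symplectic form $(\,,)$. The transvection $t_w:x\mapsto x+(x,w)w$ preserves $Q$ if and only if $Q(w)=1$. Let $u,v$ be independent and perpendicular, and let $U=\la t_u,t_v,t_{u+v}\ra$, an elementary abelian group. Since $Q(u+v)=Q(u)+Q(v)$, no form is fixed by $U$.

The vectors $u,v$ lie in a nondegenerate $4$-space, whose orthogonal complement is nonzero because $d\geq3$. Hence there are forms of both types with any prescribed values at $u$ and $v$. It follows that a product of at most two of the three generators fixes a form of each type. The product of all three is
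\[
x\mapsto x+(x,v)u+(x,u)v,
\]
and it preserves every form with $Q(u)=Q(v)=0$. Thus $U$ is a fake stabilizer in both actions.
\end{proof}

\section{Alternating groups}\label{alternating}

\begin{proposition}\label{propalt}
The group $A_n$ of degree $n\geq5$ and the group $A_7$ of degree $15$ contain fake stabilizers.
\end{proposition}

\begin{proof}
The group $A_7$ of degree $15$ is $2$-transitive on the points of the projective space $\mathrm{PG}(3,2)$, so Lemma \ref{design} applies. For the natural actions, put
\begin{align*}
U_5&=\la(1\,2\,3),\ (1\,2)(4\,5)\ra,\\
U_6&=\la(1\,2)(3\,4),\ (1\,2)(5\,6)\ra,\\
U_8&=\la(1\,2\,3),\ (4\,5\,6),\ (1\,2)(7\,8),\ (4\,5)(7\,8)\ra.
\end{align*}
Let $U_7\cong S_4$ be the stabilizer of a line in $\PSL_3(2)\leq A_7$. Each $U_n$ is a fake stabilizer in $A_n$. This is clear for $n=5,6$, and follows from Lemma \ref{design} for $n=7$. An element of $U_8$ which moves $7$ induces a transposition on $\{1,2,3\}$ or on $\{4,5,6\}$, and so has a fixed point.

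Each of these four groups has a quotient of order $2$. Let this quotient act on $4j$ further points as a product of $2j$ disjoint transpositions. We obtain a fake stabilizer in $A_{n+4j}$, for $5\leq n\leq8$ and all $j\geq0$.
\end{proof}

\section{Sporadic simple groups}\label{sporadic}

\begin{proposition}\label{propspor}
Each sporadic group in Table \ref{tab} contains a fake stabilizer in each of the listed actions.
\end{proposition}

\begin{proof}
The subgroups and orbits used below can be found in \cite{atlas} and \cite[Chapters~10 and~11]{CS}.

(1) \emph{$M_{11}$ of degree $11$.} The setwise stabilizer of two points is $3^2{:}SD_{16}$, and it acts as an affine group on the other nine points. The pointwise stabilizer is $3^2{:}Q_8$. Let $X$ be the subgroup $3^2{:}8$. It interchanges the two points and acts on the other nine as $\AGL_1(9)$. The elements of $3^2$ fix the two points, and every other element of $X$ fixes one of the nine. So $X$ is a fake stabilizer.

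(2) \emph{$M_{11}$ and $M_{12}$ of degree $12$.} A Sylow $3$-subgroup of $M_{11}$ is elementary abelian of order $9$, and all elements of order $3$ are conjugate. The order of the point stabilizer $\PSL_2(11)$ is divisible by $3$ but not by $9$. Hence a Sylow $3$-subgroup is a fake stabilizer. The group $M_{12}$ contains $M_{11}$ in this action.

(3) \emph{$M_{23}$ and $Co_3$.} The group $M_{23}$ has a subgroup $M_{11}$ with orbits of lengths $11$ and $12$. By (1) and (2), the group $X$ has one orbit of length $2$ on these $23$ points, and all its other orbits have length divisible by $3$. Every element of $X$ has a fixed point, by (1). So $X$ is a fake stabilizer in $M_{23}$.

The group $Co_3$ has a subgroup $M_{23}$ whose orbits on the $276$ points are the $23$ points and the $253$ blocks of the Steiner system $S(4,7,23)$. A set of size $7$ is not a union of $X$-orbits. Hence $X$ fixes no block, and is a fake stabilizer in $Co_3$.

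(4) \emph{$M_{22}$.} Every involution fixes exactly $6$ points. The subgroup $2^3{:}\PSL_3(2)$ has orbits of lengths $8$ and $14$. The fixed points of its normal subgroup $2^3$ form a union of these orbits, of size at most $6$. So there are none, and $2^3$ is a fake stabilizer.

(5) \emph{$M_{24}$.} Identify each of the six tetrads of a sextet with $\F_4$, so that the hexacode acts by translations as a subgroup $2^6$ of $M_{24}$. The words $001111$, $110011$ and $111100$ are the involutions of a four-group. Each has a zero coordinate, but no coordinate is zero in all three. So this four-group is a fake stabilizer.

(6) \emph{$HS$.} Apply Lemma \ref{design} to Higman's symmetric $2$-$(176,50,14)$ design (see \cite{Kantor}).
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th1}]
Each of (iii) and (iv) implies (i), and (i) implies (ii) by Lemma \ref{necessary}. Assume (ii). Let $U\leq G$ be a fake stabilizer, and let $F\subseteq M$ be its fixed field. Note that $M\neq k$. Since $U$ fixes no point of $\Omega_K$, there is no $k$-embedding of $K$ in $F$. Every $k$-conjugate of $K$ lies in $M$, so more generally
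\begin{equation}\label{noembedding}
K\text{ has no $k$-embedding in any field $L$ with }L\cap M=F.
\end{equation}

Let $T$ be the finite set of places of $F$ at which $M/F$ has a noncyclic decomposition group. If $w\notin T$, then a decomposition group above $w$ is a cyclic subgroup of $U$, and therefore fixes a point of $\Omega_K$. Thus $K$ has a $k$-embedding in $F_w$.

Apply Proposition \ref{inflation} to $K$, $F$ and $M$. In the resulting field $L$, the field $K$ is locally contained at every place of $k$ which does not lie below $T$. By \eqref{noembedding}, $K$ is a fake subfield of $L$. The Galois closure of $L$ has the required form, and this proves (iii).

For (iv), choose $F'$ by Lemma \ref{approx}. Then $F'\cap M=F$, and $K$ has a $k$-embedding in every completion of $F'$. Let $M'$ be the Galois closure of $F'M$ over $k$, and apply Proposition \ref{inflation} to $K$, $F'$ and $M'$. We obtain a field $L$ in which $K$ is locally contained at every place of $k$, with $L\cap M'=F'$. Hence $L\cap M=F'\cap M=F$, and \eqref{noembedding} completes the proof.
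\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Combine Propositions \ref{propaffine}, \ref{propLie}, \ref{propalt} and \ref{propspor} with the classification of the finite $2$-transitive groups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The first statement follows from Theorems \ref{th1} and \ref{th2}. Suppose that $[K:k]$ is a prime $p$, and let $G$ be the Galois group of $K$. If $G$ is solvable, then $G\leq\AGL_1(p)$, and $G$ has no fake stabilizer by Lemma \ref{sylow}. If $G$ is nonsolvable, then it is $2$-transitive and almost simple, by Burnside's theorem. The degrees in Theorem \ref{th2}(iii) are divisible by $4$, so $G$ is not one of the exceptions and contains a fake stabilizer. Theorem \ref{th1} now gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} D. Berend and Y. Bilu, \emph{Polynomials with roots modulo every integer}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1663--1671.

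\bibitem{Cameron} P. J. Cameron, \emph{Permutation Groups}, London Math. Soc. Student Texts 45, Cambridge University Press, 1999.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third edition, Springer, 1999.

\bibitem{DZ} R. Dvornicich and U. Zannier, \emph{Local-global divisibility of rational points in some commutative algebraic groups}, Bull. Soc. Math. France \textbf{129} (2001), 317--338.

\bibitem{EH} D. Ellis and S. Harper, \emph{Derangements in intransitive groups}, arXiv:2408.16064.

\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, third edition, Springer, 2008.

\bibitem{Jehne} W. Jehne, \emph{Kronecker classes of algebraic number fields}, J. Number Theory \textbf{9} (1977), 279--320.

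\bibitem{Kantor} W. M. Kantor, \emph{Classification of $2$-transitive symmetric designs}, Graphs Combin. \textbf{1} (1985), 165--166.

\bibitem{Konig} J. K\"onig, \emph{On fake subfields of number fields}, arXiv:2212.00232.

\bibitem{Liebeck} M. W. Liebeck, \emph{The affine permutation groups of rank three}, Proc. London Math. Soc. (3) \textbf{54} (1987), 477--516.

\bibitem{Perlis} R. Perlis, \emph{On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J. Number Theory \textbf{9} (1977), 342--360.

\end{thebibliography}

\end{document}
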